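\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{indentfirst}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\e}{\mathrm e}
\newcommand{\TT}{\mathsf T}
\newcommand{\err}{\mathsf d}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}

\title{Uniform directional delays and the grazing transition
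for Fisher--KPP propagation across a semipermeable interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the Fisher--KPP equation in $N\ge2$ dimensions with compactly supported data and a planar interface of resistance $\beta$. We prove convergence to the minimal wave uniformly in the whole space, and show that the interface acts as a direction-dependent time delay up to an error $O(1/t)$. The directional amplitude is of class $C^{1,1}$ on the whole sphere, and its second derivative has an explicit jump at the equator. Both the rate and the regularity are optimal whenever $\beta>0$ and the population starts on one side. As $\beta\to\infty$, we obtain one asymptotic formula for the amplitude that is uniform on the closed receiving hemisphere. It shows that the passage from tangential to transversal propagation has two angular scales, $1/\beta$ and $1/(\log\beta\log\log\beta)$. Finally, we let the resistance grow with the observation distance $R$ and find an explicit error-function crossover at $\beta\asymp\sqrt R$. No concavity of the reaction is assumed.
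\end{abstract}

\section{Introduction and main results}
A Fisher--KPP front that meets a planar semipermeable barrier keeps its speed, and the lasting effect of the barrier is a shift of the arrival time. In several dimensions this shift depends on the direction. Directions that graze the barrier behave very differently from those that cross it. This paper describes the shift uniformly in the direction, both for bounded and for large resistance.

The question goes back to Pi\'alek and Barton~\cite{PB}, who predicted that the delay of an advantageous allele is logarithmic in the barrier strength. Wang~\cite{W1} proved this on the line, together with a log-log correction. The correction is related to the small-data asymptotics of Mytnik, Roquejoffre and Ryzhik~\cite{MRR}.

Without a barrier, the spreading speed is due to Aronson and Weinberger~\cite{AW}. The logarithmic correction was found by Bramson~\cite{Br} on the line and by G\"artner~\cite{Ga} in $\R^N$; see \cite{HNRR,Du} for PDE proofs. In our normalization the front lies within bounded distance of the sphere of radius
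\[
 m(t)=2t-k\log\br t,\qquad k=\frac{N+2}2,\qquad \br t=\max\{1,t\}.
\]
For the logistic reaction, Roquejoffre, Rossi and Roussier-Michon~\cite{RRR} proved convergence to the wave with a Lipschitz angular phase.

Our starting point is the paper of Wang~\cite{W} on the interface problem in $\R^N$. Its Theorem~1.1 constructs a directional amplitude on the closed receiving hemisphere, H\"older continuous with exponent $1/3$. It proves wave convergence, without a rate, on cones bounded away from the interface and separately along the interface. Theorems~1.3--1.5 there give the strong-resistance limits in these two sets of directions and show that the strong-resistance and equatorial limits do not commute. Uniform convergence up to the equator is not obtained. The true regularity of the amplitude and the joint limit of large resistance and small angle are posed as open problems in \cite[Section~11]{W}.

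We answer these three questions. We also find the optimal rate at which the barrier reduces to a time delay, and we allow the resistance and the distance to tend to infinity together.

\subsection{The interface problem}
Let $N\ge2$. For $x=(x',x_N)$ put $\bar x=(x',-x_N)$ and $\hat x=x/|x|$. The hyperplane $\Sigma=\{x_N=0\}$ divides $\R^N$ into the donor side $\Omega_-=\{x_N<0\}$ and the receiving side $\Omega_+=\{x_N>0\}$. For $0\le\beta<\infty$, the density $u=u^\beta$, with restrictions $u_\pm$ to $\Omega_\pm$, solves
\begin{equation}\label{eq:model}
\begin{cases}
 \partial_tu=\Delta u+f(u)&\text{in }\Omega_-\cup\Omega_+,\\
 \partial_Nu_+=\partial_Nu_-,\quad u_+-u_-=\beta\,\partial_Nu_\pm&\text{on }\Sigma,\\
 u(0,\cdot)=u_0.
\end{cases}
\end{equation}
The value $\beta=0$ gives the homogeneous equation. Statements about points of $\Sigma$ or equatorial directions refer to both traces unless one is specified. The reaction satisfies
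\begin{equation}\tag{K}\label{ass:K}
 f\in C^2([0,1]),\quad f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad 0<f(v)\le v\ \ (0<v<1).
\end{equation}
Thus $g(v)=v-f(v)$ obeys $0\le g(v)\le Cv^2$ and $|g'(v)|\le Cv$. We always assume \eqref{ass:K} and
\begin{equation}\label{eq:data}
 u_0\in C_c(\R^N),\qquad 0\le u_0\le1,\qquad u_0\not\equiv0.
\end{equation}
We speak of \emph{donor data} if moreover $u_0\in C_c^\infty(\Omega_-)$. This is the class treated in \cite{W}.

Let $U_*$ be the decreasing solution of $U_*''+2U_*'+f(U_*)=0$ with $U_*(-\infty)=1$, normalized by $U_*(z)\sim z\e^{-z}$ at $+\infty$. Then also $-U_*'(z)\sim z\e^{-z}$; see for instance \cite[Lemma~5.1]{W}. We write $\Sph_+=\{\theta\in\Sph^{N-1}:\theta_N>0\}$ and $c_N=(4\pi)^{-N/2}$. The first arrival time at level $\upsilon\in(0,1)$ is
\[
 T^\beta_\upsilon(R,\theta)=\inf\{t>0:u^\beta(t,R\theta)\ge\upsilon\}.
\]

\subsection{Directional phases and their regularity}
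\begin{theorem}[Uniform phase and optimal delay estimate]\label{thm:phase}
For each $0\le\beta<\infty$ there is a positive continuous function $a_\beta$ on $\Sph^{N-1}$ such that
\begin{equation}\label{eq:wave}
 \sup_{x\ne0}\bigl|u^\beta(t,x)-U_*\bigl(|x|-m(t)-\log a_\beta(\hat x)\bigr)\bigr|\longrightarrow0\qquad(t\to\infty).
\end{equation}
Put $\tau_\beta=\frac12\log(a_0/a_\beta)$. For all large $t$ and $R$,
\begin{gather}
 \sup_{x\ne0}\bigl|u^\beta(t,x)-u^0\bigl(t-\tau_\beta(\hat x),x\bigr)\bigr|\le\frac Ct,\label{eq:rate}\\
 \sup_{\theta\in\Sph^{N-1}}\bigl|T^\beta_\upsilon(R,\theta)-T^0_\upsilon(R,\theta)-\tau_\beta(\theta)\bigr|\le\frac CR.\label{eq:arrival}
\end{gather}
These statements are uniform for $\beta$ in bounded intervals and $\upsilon$ in compact subsets of $(0,1)$. For donor data and each $\beta>0$, the left side of \eqref{eq:rate} is at least $c_\beta/t$ for all large $t$, with $c_\beta>0$.
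\end{theorem}

By \eqref{eq:wave}, $a_\beta$ extends the amplitude of \cite{W} to the whole sphere.

\begin{theorem}[Optimal angular regularity]\label{thm:reg}
The amplitude has the form
\begin{equation}\label{eq:split}
 a_\beta(\theta)=a_\beta^\ev(\theta)+\frac{a_\beta^\od(\theta)}{1+\beta|\theta_N|/2},
\end{equation}
where $a^\ev_\beta$ is even and $a^\od_\beta$ is odd in $\theta_N$. For every $0<\kappa<1$, both are bounded in $C^{2,\kappa}(\Sph^{N-1})$, uniformly for bounded $\beta$. Hence $a_\beta$ is $C^{1,1}$ on the sphere and $C^{2,\kappa}$ on each closed hemisphere. For $\eta\in\Sph^{N-2}$, the function $a(\varphi)=a_\beta(\eta\cos\varphi,\sin\varphi)$ satisfies
\begin{equation}\label{eq:jump}
 a''(0^+)-a''(0^-)=-2\beta\,a'(0).
\end{equation}
For donor data, $a'(0)<0$ for every $\eta$. In that case, if $\beta>0$, the amplitude is twice differentiable at no point of the equator.
\end{theorem}

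\subsection{Strong resistance and grazing directions}
Assume donor data. As in \cite{W}, let $P$ be the homogeneous solution with datum $u_0(x)+u_0(\bar x)$. Its restriction to $\Omega_-$ solves the closed Neumann problem. Let $a_\Neu$ be the amplitude of $P$, and set
\[
 I_N(\theta)=\int_0^\infty\!\!\int_{\R^{N-1}}\e^{\theta'\cdot x'-2t}P(t,x',0)\dd x'\dd t,\qquad\theta\in\Sph_+.
\]
By \cite[Theorems~1.3 and 1.4]{W}, $I_N$ is positive and continuous, and
\begin{equation}\label{eq:IN}
 2c_NI_N(\theta)=\Bigl(\frac2\pi+o(1)\Bigr)a_\Neu(\theta)\log\frac1{\theta_N}\qquad\text{uniformly as }\theta_N\downarrow0.
\end{equation}
We give $\theta_NI_N(\theta)$ the value $0$ on the equator.

\begin{theorem}[Uniform strong-resistance law]\label{thm:strong}
For donor data, as $\beta\to\infty$, uniformly for $\theta\in\overline{\Sph_+}$,
\begin{equation}\label{eq:law}
 a_\beta(\theta)=\frac{a_\Neu(\theta)+2c_N\theta_NI_N(\theta)\log\beta}{2+\beta\theta_N}
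 \left(1+O\Bigl(\frac{\log\log\beta}{\log\beta}\Bigr)\right).
\end{equation}
On the donor hemisphere, $a_\beta(\bar\theta)=a_\Neu(\theta)-a_\beta(\theta)+O(\beta^{-c})$ for some $c>0$.
\end{theorem}

For fixed $\theta_N>0$ and for $\theta_N=0$, formula \eqref{eq:law} recovers the two limits of \cite{W}, now with a rate. If $\beta\to\infty$ and $\theta_N\downarrow0$ in any manner, then \eqref{eq:IN} and \eqref{eq:law} give
\[
 \tau_\beta(\theta)=\frac12\log\frac{2a_0(\theta)}{a_\Neu(\theta)}
 +\frac12\log\Bigl(1+\frac{\beta\theta_N}2\Bigr)
 -\frac12\log\Bigl(1+\frac2\pi\,\theta_N\log\frac1{\theta_N}\,\log\beta\Bigr)+o(1).
\]
There are therefore two nested angular layers. The delay leaves its finite equatorial value at $\theta_N\asymp1/\beta$. The log-log term of the delay sets in only at the much larger angle $\theta_N\asymp1/(\log\beta\log\log\beta)$.

So far the distance has been sent to infinity before the resistance. To remove this ordering, define
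\[
 \mathcal F(v)=\sqrt\pi\,v\,\e^{v^2}\erfc v=\int_0^\infty\e^{-q-q^2/(4v^2)}\dd q,\qquad
 \mathcal A_\beta(t,\theta)=a_\beta(\theta)\,\mathcal F\bigl(\sqrt t\,(\theta_N+2/\beta)\bigr).
\]

\begin{theorem}[Finite-distance crossover]\label{thm:finite}
Assume donor data and fix $Z_0>0$. As $t\to\infty$,
\begin{equation}\label{eq:finite-wave}
 u^\beta_+\bigl(t,(m(t)+\log\mathcal A_\beta(t,\theta)+z)\theta\bigr)\longrightarrow U_*(z),
\end{equation}
uniformly for $z\ge-Z_0$, $\theta\in\overline{\Sph_+}$ and $0<\beta\le\exp(t^{1/100})$. As $R\to\infty$, the arrival times on the receiving side satisfy
\begin{equation}\label{eq:finite-arrival}
 T^\beta_\upsilon(R,\theta)-T^0_\upsilon(R,\theta)
 =\tau_\beta(\theta)-\frac12\log\mathcal F\Bigl(\sqrt{R/2}\,\bigl(\theta_N+2/\beta\bigr)\Bigr)+o(1),
\end{equation}
uniformly for $\theta\in\overline{\Sph_+}$, $0<\beta\le\exp(R^{1/100})$ and $\upsilon$ in compact subsets of $(0,1)$.
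\end{theorem}

The function $\mathcal F$ increases from $0$ to $1$. Hence $T^\beta_\upsilon-T^0_\upsilon-\tau_\beta$ tends to zero uniformly on $\overline{\Sph_+}$ and for $\beta\le B(R)$ if and only if $B(R)=o(\sqrt R)$. The exponent $1/100$ has not been optimized.

\subsection{Proof strategy}
We regard $u$ as a solution of the linear equation with a signed source, consisting of the initial datum and the absorption $-g(u)$. The interface is replaced by image sources. The amplitude is then a moment of the source against an exact plane wave of the transmission problem. Moment identities of this type were introduced for the homogeneous equation by Brunet and Derrida~\cite{BD} and Berestycki, Brunet and Derrida~\cite{BBD}. Wang~\cite{W} uses the free plane wave and estimates the resulting interface term. With the transmitted wave there is no such term.

It is well known that the front acts on the leading edge like a Dirichlet wall \cite{Br,HNRR}. We use this in the form of an exact identity, obtained by subtracting the Duhamel formulas at two points symmetric about the front. Half-relaxed limits \cite{BP} and a sliding argument in the spirit of \cite{BH} then give \eqref{eq:wave}.

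Radial solutions do not see the interface. Comparing $u$ with their time translates leads to a bootstrap. Angular regularity of order $\alpha\le2$ gives the rate $t^{-\alpha/2}$, and this rate gives almost one more angular derivative.

For large $\beta$, we follow the idea of \cite[Section~8]{W} that the transmitted mass is absorbed at distance about $\log\beta$ behind the plane $\theta\cdot x=2t$. We prove this with errors proportional to the transmission coefficient, which makes the estimate uniform in direction.

Beyond well-posedness and classical facts, we use two results of \cite{W}. One is the radial upper bound in Lemma~\ref{lem:env}. The other is the behavior of $I_N$ recalled in \eqref{eq:IN}.

\section{Kernels, comparison, and localization of the source}\label{sec:prelim}
In Sections~\ref{sec:prelim}--\ref{sec:sharp} we fix $B<\infty$. Unless stated otherwise, constants and limits are uniform for $0\le\beta\le B$ and in the direction. Hypothesis \eqref{eq:data} is invariant under reflection, so it is enough to prove estimates along rays with $\theta_N\ge0$.

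\subsection{Image sources}
Let $G_t^d$ be the heat kernel on $\R^d$, and $G_t=G_t^N$. Let $A$ be an exponential random variable with mean $\beta/2$, so that $A=0$ when $\beta=0$. For a function $F$ on $\R^N$, put
\[
 F^\flat(y)=\bigl(F(\bar y)-F(y)\bigr)\mathbf 1_{y_N<0},\qquad
 \mathcal SF(y)=\E F(y+Ae_N),\qquad
 \mathcal IF=F+F^\flat-\mathcal SF^\flat .
\]
Note that $F+F^\flat$ is the even extension of $F|_{\Omega_+}$. The diffusion semigroup $\mathcal P_t$ of \eqref{eq:model} commutes with reflection and is given by
\begin{equation}\label{eq:semigroup}
 \mathcal P_tF=G_t*\mathcal IF\qquad\text{on }\overline{\Omega_+}.
\end{equation}
In the normal variable this is the snapping out Brownian motion of Lejay~\cite{Le}. The form of the kernel used here is stated and verified in \cite[Section~2]{W1}. From \eqref{eq:semigroup}, the kernel $p_t$ of $\mathcal P_t$ is symmetric and satisfies
\begin{gather}
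 (4\pi t)^{-N/2}\,\E\,\e^{-(|x-y|+A)^2/(4t)}\le p_t(x,y)\le2G_t(x-y),\label{eq:kernel}\\
 p_t(x,y)=\E G_t(x-y+Ae_N)\le\frac{2\sqrt{\pi t}}\beta\,G_t(x-y)\qquad(x\in\Omega_+,\ y\in\Omega_-).\label{eq:cross}
\end{gather}
Moreover $\mathcal P_tF=G_t*F$ whenever $F$ is even in $x_N$.

Problem \eqref{eq:model} has a unique mild solution with values in $[0,1]$, classical up to $\Sigma$ on each side for $t>0$; see \cite[Section~2.1]{W}. Set $K=1+\|f'\|_\infty$ and $\tilde f(v)=Kv+f(v)$, so that $\tilde f'\ge1$. For $0<S\le t$,
\begin{equation}\label{eq:duhamel}
 u(t)=\e^{-KS}\mathcal P_Su(t-S)+\int_0^S\e^{-Kr}\mathcal P_r\tilde f(u(t-r))\dd r.
\end{equation}
This formula gives the comparison principle. With \eqref{eq:semigroup}, it also gives $|\nabla u|\le C$ in $\Omega_\pm$ for $t\ge1$, with $C$ independent of $\beta\in[0,\infty)$.

\subsection{Radial bounds}
A homogeneous solution that is even in $x_N$ solves \eqref{eq:model} for every $\beta$. In particular, radial solutions are comparison functions. The following bound is \cite[Lemma~A.1]{W} with $\sigma=0$, whose proof adapts the supersolution of \cite{RRR}.

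\begin{lemma}[Radial envelope]\label{lem:env}
There are $C,c>0$, independent of $\beta\in[0,\infty)$, such that
\[
 u(t,x)\le C(1+z)\e^{-z-cz^2/\br t}\qquad\text{whenever }t\ge0\text{ and }z=|x|-m(t)\ge0.
\]
\end{lemma}

By \eqref{eq:kernel}, $u(1,\cdot)\ge\mathcal P_1u_0\ge c$ on the unit ball. We may therefore fix a radially nonincreasing homogeneous solution $\underline w$, started at time $1$ from a nonzero compactly supported datum, such that $\underline w\le u$ for $t\ge1$ and $\beta\le B$.

\subsection{The source and its weighted bounds}
Define a signed measure on $[0,\infty)\times\R^N$ by
\[
 \mu=u_0(y)\dd y\,\delta_0(\mathrm ds)-g(u(s,y))\dd y\dd s.
\]
Letting $\mathcal I$ act in $y$, Duhamel's formula reads
\begin{equation}\label{eq:rep}
 u(t,x)=\int_{s<t}\e^{t-s}G_{t-s}(x-y)\dd\mathcal I\mu,\qquad x\in\overline{\Omega_+}.
\end{equation}
By Lemma~\ref{lem:env},
\[
 g(u)\le C\varrho,\qquad \varrho(s,y)=\min\bigl\{1,\e^{-\frac54(|y|-m(s))}\bigr\}.
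\]
For a unit vector $\theta$ we use throughout the notation
\[
 \zeta=\zeta_\theta=\theta\cdot y-2s,\qquad y_\perp=y-(\theta\cdot y)\theta,\qquad
 \Lambda=1+\bigl||y|-m(s)\bigr|+(|y|-\theta\cdot y).
\]
In integrals over a time slice, $s$ is the time of that slice. Since $f(u)\le u$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:gauss}
 \e^\zeta u(s,y)\le2\mathcal N_\theta(s,y)\le C,\qquad
 \mathcal N_\theta(s,y)=\int G_s(y-x-2s\theta)\e^{\theta\cdot x}u_0(x)\dd x.
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
With constants independent of $\theta$ and of $\beta\in[0,\infty)$,
\begin{gather*}
 |\zeta+k\log\br s|\le\Lambda,\qquad |y|\le C\br s\Lambda,\qquad \br s\le C(|y|+\Lambda),\\
 |y_\perp|\le C\br s^{1/2}\Lambda,\qquad|\hat y-\theta|^2\le C\Lambda/\br s,\qquad
 \e^\zeta\varrho\le C\br s^{-k}\e^{-\Lambda/4}.
\end{gather*}
For $\gamma>0$ and $t\ge2$,
\begin{equation}\label{eq:loc}
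 \br s^{-k}\int\e^{-\gamma\Lambda}\dd y\le C_\gamma\br s^{-3/2},\qquad
 \int(1+\zeta_-)\e^\zeta u(t,y)\dd y\le Ct^{-1/2}\log t.
\end{equation}
\end{lemma}
\begin{proof}
Put $z=|y|-m(s)$ and $\delta=|y|-\theta\cdot y$. The pointwise bounds follow from
\[
 \zeta=z-\delta-k\log\br s,\qquad|y_\perp|^2\le2|y|\delta,\qquad|y|\,|\hat y-\theta|^2=2\delta.
\]
The integral of $\e^{-\gamma\delta}$ over the sphere $|y|=\rho$ is at most $C_\gamma\rho^{(N-1)/2}$, and $(N-1)/2-k=-3/2$. This gives the first integral bound. In the second, Lemma~\ref{lem:env} shows that integration in $z$ costs an extra factor $t$. The inequality $\zeta_-\le z_-+\delta+k\log t$ costs a factor $\log t$.
\end{proof}

Fix $\gamma=1/(8+3B)$. We write $F\prec\epsilon(s)$ if
\[
 \e^\zeta|F(s,y)|\le C\epsilon(s)\br s^{-k}\e^{-\gamma\Lambda}.
\]
For a measure such as $\mu$, this is required both of the density for $s>0$ and of the spatial density of the atom at $s=0$. By Lemma~\ref{lem:loc}, $\varrho\Lambda^j\prec1$ for every $j$, and
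\begin{equation}\label{eq:moments}
 F\prec\epsilon(s)\quad\Longrightarrow\quad\int\Lambda^j\e^\zeta|F|\dd y\le C_j\epsilon(s)\br s^{-3/2}.
\end{equation}
If $\theta_N\ge0$, then
\begin{equation}\label{eq:shift}
 F\prec\epsilon(s)\quad\Longrightarrow\quad\mathcal SF\prec\epsilon(s).
\end{equation}
Indeed, $\zeta(y)\le\zeta(y+Ae_N)$, the function $\Lambda$ is $3$-Lipschitz in $y$, and $\E\,\e^{3\gamma A}\le2$. Since $\varrho$ is radial, it follows that $\mathcal I\mu\prec1$.

\section{The directional amplitude}
\subsection{Transmitted plane waves}
For $\xi\in\R^N$, put
\[
 E_\xi(s,y)=\e^{\xi\cdot y-(1+|\xi|^2)s},\qquad\TT=\TT(\xi)=\E\,\e^{-|\xi_N|A}=\frac1{1+\beta|\xi_N|/2}.
\]
Define $h_\xi=h_\xi^\ev+\TT h_\xi^\od$, where
\[
 h^\ev_\xi=\frac{E_\xi+E_{\bar\xi}}2,\qquad
 h^\od_\xi=\frac{E_\xi-E_{\bar\xi}}2+\frac\beta2\,\xi_N\sgn(y_N)\,h_\xi^\ev.
\]
Both $h^\ev_\xi$ and $h^\od_\xi$ satisfy the interface conditions and the adjoint equation $(\partial_s+\Delta+1)h=0$. For $\xi_N\ge0$,
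\begin{equation}\label{eq:h}
 h_\xi=\TT E_\xi\ \text{ in }\Omega_-,\qquad h_\xi=E_\xi+(1-\TT)E_{\bar\xi}\ \text{ in }\Omega_+,\qquad
 \int h_\xi F=\int E_\xi\,\mathcal IF.
\end{equation}
A dot denotes the radial derivative in $\xi$ at a unit vector $\theta$. Thus $E_\theta=\e^\zeta$, $\dot E_\theta=\zeta\e^\zeta$ and $\dot\TT=-\TT(1-\TT)$. For $\theta_N\ge0$, put $q=2\theta_Ny_N$. Then
\begin{equation}\label{eq:hdot}
 \dot h_\theta-\zeta h_\theta=
 \begin{cases}-(1-\TT)h_\theta&\text{in }\Omega_-,\\(1-\TT)(\TT-q)\e^{-q}\e^\zeta&\text{in }\Omega_+.\end{cases}
\end{equation}
Consequently, for all $\beta$ and $\theta$,
\begin{equation}\label{eq:hbounds}
 0<h_\theta\le2\e^\zeta,\qquad|\dot h_\theta-\zeta h_\theta|\le h_\theta.
\end{equation}

Since $u(t,\cdot)$ has Gaussian decay, integration by parts gives
\begin{equation}\label{eq:balance}
 \int h(t,y)u(t,y)\dd y=\int_{s\le t}h\dd\mu
\end{equation}
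for $h=h_\xi^\ev$, $h=h_\xi^\od$, and their derivatives in $\xi$. For $h=h_\xi$ and $|\xi|=1$, the left side tends to zero by \eqref{eq:loc}. For $|\xi|<1$ it is $O(\br t^N\e^{-(1-|\xi|)^2t})$, because $u\le\min\{1,C\e^{2t-|y|}\}$. Hence
\begin{equation}\label{eq:mass}
 \int h_\xi\dd\mu=0\qquad(|\xi|\le1).
\end{equation}
We now \emph{define}
\begin{equation}\label{eq:amp}
 a_\beta(\theta)=c_N\int\dot h_\theta\dd\mu=c_N\lim_{t\to\infty}\int\dot h_\theta\,u(t,y)\dd y.
\end{equation}
The first integral converges absolutely by Lemma~\ref{lem:loc} and \eqref{eq:hbounds}, and it is bounded independently of $\beta\in[0,\infty)$. Define $a^\ev_\beta$ and $a^\od_\beta$ in the same way from $\dot h^\ev_\theta$ and $\dot h^\od_\theta$. Using \eqref{eq:mass} at $\theta$ and $\bar\theta$, we get $\int h^\od_\theta\dd\mu=0$. The term containing $\dot\TT$ therefore drops out of \eqref{eq:amp}, and \eqref{eq:split} holds. For $\theta_N\ge0$ and every constant $\lambda$, \eqref{eq:h} and \eqref{eq:mass} give
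\begin{equation}\label{eq:amp-image}
 a_\beta(\theta)=c_N\int(\zeta+\lambda)\e^\zeta\dd\mathcal I\mu.
\end{equation}

\begin{lemma}[Positivity]\label{lem:pos}
We have $a_\beta\ge c>0$.
\end{lemma}
\begin{proof}
On $\{\zeta\ge0\}$, Lemma~\ref{lem:env} and $k\ge2$ give $\underline w\le u\le Ct^{-3/2}$. Also $(\partial_t+\Delta+1)(\zeta_+\e^\zeta)\ge0$ in distributions. Hence $j(t)=\int\zeta_+\e^\zeta\underline w$ satisfies $j'\ge-Ct^{-3/2}j$, and $j\ge c>0$ for $t\ge2$. Since $\underline w$ is even, $\int\dot h_\theta\underline w=\int\zeta\e^\zeta\underline w$. By \eqref{eq:hbounds} and \eqref{eq:loc},
\[
 \int\dot h_\theta u\ge\int\zeta\e^\zeta\underline w-\int(1+\zeta_-)h_\theta\,(u-\underline w)\ge c-o(1).\qedhere
\]
\end{proof}

\subsection{Gain of an angular derivative}
For noninteger $\alpha>0$, let $\mathcal C^\alpha$ be the H\"older space of order $\alpha$ on the sphere. Put $\mathcal C^0=L^\infty$ and $\mathcal C^2=C^{1,1}$. For $0\le\alpha\le2$, we say that $F(s,y)$ has \emph{order $\alpha$ at $\theta$} if
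\[
 \begin{gathered}
 F=F_0(s,|y|)+F_1(s,|y|)\cdot\hat y+F_2,\\
 |F_0|+|F_1|\le C\varrho,\qquad|F_2|\le C\varrho\bigl(|\hat y-\theta|^\alpha+\br s^{-\alpha/2}\bigr).
 \end{gathered}
\]
The decomposition may depend on $\theta$, but the constants may not.

\begin{proposition}[Angular smoothing]\label{prop:gain}
If $g(u)$ has order $\alpha$ at every direction, then $a_\beta^\ev$ and $a_\beta^\od$ are bounded in $\mathcal C^\kappa$ for every noninteger $0<\kappa<\alpha+1$. Moreover $a_\beta$ is bounded in $\mathcal C^{\min\{\kappa,2\}}$.
\end{proposition}
\begin{proof}
For $i=0,1$, let $J_i[F](s,\omega)=\int\zeta_\omega^i\e^{\zeta_\omega}F\dd y$. We claim that, if $F$ has order $\alpha$ at $\theta$, then
\begin{equation}\label{eq:J}
 \bigl|\nabla_\omega^jJ_i[F](s,\theta)\bigr|\le C\br s^{-3/2+(j-\alpha)_+/2}\log(2+s),\qquad0\le j\le3.
\end{equation}
By rotation invariance, $F_0$ and $F_1\cdot\hat y$ contribute an affine function of $\omega$. Its coefficients are $O(\br s^{-3/2}\log(2+s))$ by \eqref{eq:moments}. At $\omega=\theta$ we have $|\nabla_\omega\zeta_\omega|=|y_\perp|$, while higher derivatives are $O(|y|)$. Lemma~\ref{lem:loc} therefore gives
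\[
 |\nabla^j_\omega(\zeta_\omega^i\e^{\zeta_\omega})|\le C\br s^{j/2}\Lambda^{j+1}\e^\zeta\log(2+s),\qquad|F_2|\le C\br s^{-\alpha/2}\Lambda\varrho.
\]
This proves \eqref{eq:J}.

Take $F=g(u)$, and put $F^\circ(y)=F(y)-F(\bar y)$ and $F^*=\sgn(y_N)F^\circ$. The contribution of time $s>0$ to $-a^\ev_\beta/c_N$ is the even part of $J_1[F]$. Its contribution to $-a_\beta^\od/c_N$ is the odd part of $J_1[F]$ plus
\begin{equation}\label{eq:signterm}
 \frac\beta4\,\omega_N\bigl(J_0[F^*]+J_1[F^*]\bigr).
\end{equation}
We check that \eqref{eq:signterm} also obeys the bound in \eqref{eq:J}.

Let $\alpha_1=\min\{\alpha,1\}$. The function $F^\circ$ has order $\alpha$ at every direction. The decomposition of $F$ at the direction $\hat y$ shows that $|F^\circ|\le C\varrho(|\hat y_N|^{\alpha_1}+\br s^{-\alpha/2})$. With the convention $\sgn0=1$, the function $F^*-\sgn(\theta_N)F^\circ$ is supported where $y_N\theta_N\le0$. On that set, $|\hat y_N|+|\theta_N|\le|\hat y-\theta|$. Hence $F^*$ has order $\alpha_1$ at $\theta$. Since $\alpha_1+1\ge\alpha$, the function $\theta_NF^*$ has order $\alpha$ at $\theta$.

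Now apply Leibniz's rule to \eqref{eq:signterm} at $\omega=\theta$. When no derivative falls on $\omega_N$, use \eqref{eq:J} for $\theta_NF^*$. Otherwise use it for $F^*$, together with $(j-1-\alpha_1)_+\le(j-\alpha)_+$.

By interpolation, for noninteger $\kappa\in(\lceil\alpha\rceil,\alpha+1)$ the contribution of time $s$ has $\mathcal C^\kappa$ norm at most $C\br s^{-3/2+(\kappa-\alpha)/2}\log(2+s)$. This is integrable in $s$, and the contribution of $u_0$ is smooth. The first assertion follows.

Finally, $\TT$ is smooth on each closed hemisphere and equals $1$ on the equator, where $a^\od_\beta$ vanishes. Thus the values of $\TT a_\beta^\od$ match across the equator, and so do its gradients when $\kappa>1$. This gives the second assertion.
\end{proof}

The absorption $g(u)$ always has order $0$. In particular, the functions $a_\beta$, $\beta\le B$, are equicontinuous.

\section{Reflection at the front and inner matching}
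\subsection{An exact leading-edge identity}
Fix $\theta_N\ge0$, $t\ge2$, $\lambda\in\R$ and $0\le z<2t-\lambda$. Put
\[
 \begin{gathered}
 x_\pm=(2t-\lambda\pm z)\theta,\qquad b=\zeta+\lambda,\qquad r=t-s,\\
 \mathcal K=G_r^{N-1}(y_\perp)\bigl[G^1_r(z-b)-G^1_r(z+b)\bigr].
 \end{gathered}
\]
Since $x_\pm-y=2r\theta+(\pm z-b)\theta-y_\perp$, we have
\[
 \e^{\pm z}\e^rG_r(x_\pm-y)=\e^bG_r^{N-1}(y_\perp)G^1_r(z\mp b).
\]
Subtracting the formulas \eqref{eq:rep} at $x_+$ and $x_-$ gives
\begin{equation}\label{eq:reflect}
 \e^zu(t,x_+)-\e^{-z}u(t,x_-)=\e^\lambda\int_{s<t}\mathcal K\,\e^\zeta\dd\mathcal I\mu.
\end{equation}
The kernel $\mathcal K$ has the sign of $b$. The Green function of the half-line gives
\begin{equation}\label{eq:green}
 \int_0^\infty\!\!\int_{\theta^\perp}|\mathcal K|\dd y_\perp\dd r=\min\{z,|b|\}.
\end{equation}
Writing $2\sinh X=X\int_{-1}^1\e^{-qX}\dd q$, we also find
\begin{equation}\label{eq:K}
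 t^k\mathcal K=\frac{c_Nzb}2\Bigl(\frac tr\Bigr)^k\int_{-1}^1\exp\Bigl(-\frac{z^2+b^2+2qzb+|y_\perp|^2}{4r}\Bigr)\dd q.
\end{equation}
The exponent is nonpositive. Put $\varpi=(s+z^2+b^2+|y_\perp|^2)/t$. For $s\le t/2$, and without any smallness condition on $\varpi$, it follows that
\begin{equation}\label{eq:Kexp}
 t^k\mathcal K=c_Nzb\bigl(1+O(\varpi)\bigr)
 =c_Nzb\Bigl(1+\frac{ks}t-\frac{z^2+b^2+|y_\perp|^2}{4t}+O(\varpi^2)\Bigr).
\end{equation}

Until Section~\ref{sec:finite} we take $\lambda=k\log t$, so that $x_\pm=(m(t)\pm z)\theta$.

\begin{lemma}[Recent and early sources]\label{lem:outer}
If $\nu\prec\epsilon(s)$, then
\begin{equation}\label{eq:recent}
 \int_{t/2<s<t}t^k|\mathcal K|\e^\zeta\dd|\nu|\le C\sup_{[t/2,t]}\epsilon,
\end{equation}
with $C$ independent of $z$. If $\nu\prec\br s^{-\alpha/2}$ with $0\le\alpha<1$, then
\begin{equation}\label{eq:early}
 \Bigl|\int_{s\le t/2}t^k\mathcal K\e^\zeta\dd\nu-c_Nz\int b\,\e^\zeta\dd\nu\Bigr|\le C(1+z)^3t^{-(1+\alpha)/2}\log^3t.
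\end{equation}
\end{lemma}
\begin{proof}
For $t/2<s<t$ we have $|b|\le\Lambda+C$. The density of $t^k\e^\zeta|\nu|$ is thus at most $C\epsilon(s)\e^{-\gamma|b|}$. Integrating in the variables $(r,y_\perp,b)$ and using \eqref{eq:green} gives \eqref{eq:recent}. By Lemma~\ref{lem:loc},
\begin{equation}\label{eq:bvarpi}
 |b|\le C\Lambda\log(t+s),\qquad\varpi\le C(1+z)^2\Lambda^2\br st^{-1}\log^2(t+s).
\end{equation}
Use the first expansion in \eqref{eq:Kexp} for $s\le t/2$, and bound $\int_{s>t/2}|b|\e^\zeta\dd|\nu|$ directly. Then \eqref{eq:moments} gives \eqref{eq:early}.
\end{proof}

Apply the lemma to $\mathcal I\mu\prec1$, and use \eqref{eq:reflect}, \eqref{eq:amp-image} and $0\le u\le1$. For every direction and $0\le z<m(t)$, we obtain
\begin{equation}\label{eq:edge}
 \bigl|\e^zu(t,(m(t)+z)\theta)-a_\beta(\theta)z\bigr|\le C+C(1+z)^3t^{-1/2}\log^3t.
\end{equation}

\subsection{A one-dimensional comparison}
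For bounded $\phi$ on $\R$, let
\[
 \mathcal R\phi(z)=\int_0^\infty\e^{-Kr}(G^1_r*\phi)(z+2r)\dd r=(K-\partial_z^2-2\partial_z)^{-1}\phi(z).
\]
This operator has a strictly positive kernel of mass $1/K$. Every translate $V$ of $U_*$ satisfies $V=\mathcal R\tilde f(V)$.

\begin{lemma}[Sliding]\label{lem:slide}
Let $0\le\underline U\le\overline U\le1$ be continuous on $\R$, both asymptotic to $z\e^{-z}$ at $+\infty$. If $\overline U\le\mathcal R\tilde f(\overline U)$ and $\underline U\ge\mathcal R\tilde f(\underline U)$, then $\underline U=\overline U=U_*$.
\end{lemma}
\begin{proof}
Since $\tilde f'\ge1$, we have $\underline U\ge\mathcal R\underline U>0$ and $1-\overline U\ge\mathcal R(1-\overline U)>0$. The positive function $U_1=\mathcal R\tilde f(\underline U)\le\underline U$ has bounded derivative and satisfies $U_1''+2U_1'\le-f(U_1)$. Hence
\[
 U_1'(z)\le-\int_{-\infty}^z\e^{-2(z-q)}f(U_1(q))\dd q.
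\]
So $U_1$ is nonincreasing, and its limit at $-\infty$ is a positive zero of $f$. Therefore $\underline U(-\infty)=1$. Choose $\delta>0$ and $Z_0$ such that $f'\le-\delta$ on $[1-\delta,1]$ and $\underline U,U_*\ge1-\delta$ on $(-\infty,-Z_0]$.

The continuous function $z-U_*^{-1}(\overline U(z))$ tends to $0$ at $+\infty$. Let $h\ge0$ be its supremum on $[-Z_0,\infty)$, and set $V=U_*(\cdot-h)$ and $D=\overline U-V$. At any point where $D>0$, we have $z<-Z_0$ and hence $\overline U>V\ge1-\delta$. Thus
\[
 D\le\mathcal R\bigl(\tilde f(\overline U)-\tilde f(V)\bigr)\le\frac{K-\delta}K\sup D_+.
\]
It follows that $D\le0$, and then that $D\le\mathcal RD$. If $h>0$, the supremum defining $h$ is attained. Then $D$ vanishes at one point, hence everywhere, which contradicts the behavior at $+\infty$. So $h=0$ and $\overline U\le U_*$.

For the lower bound, let $h\le0$ be the infimum of $z-U_*^{-1}(\underline U(z))$ on $[-Z_0,\infty)$, and take $D=U_*(\cdot-h)-\underline U$. Where $D>0$, both functions are again at least $1-\delta$. The same argument gives $\underline U\ge U_*$.
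\end{proof}

\subsection{Uniform convergence to the wave}\label{sec:conv}
Put $Z(t,x)=|x|-m(t)-\log a_\beta(\hat x)$. For bounded Lipschitz $\phi$ and fixed $S$, we have
\begin{equation}\label{eq:planar}
 \mathcal P_r\bigl[\phi(Z(t-r,\cdot))\bigr](x)-(G^1_r*\phi)\bigl(Z(t,x)+2r\bigr)\longrightarrow0\qquad(t,|x|\to\infty),
\end{equation}
uniformly for $0<r\le S$. Indeed, by \eqref{eq:kernel} and equicontinuity of the amplitudes, we may replace $a_\beta(\hat y)$ by $a_\beta(\hat x)$ in the integrand. The integrand is then radial, so $\mathcal P_r$ acts on it as $G_r*$. It remains to use $|y|=\hat x\cdot y+o(1)$ for bounded $y-x$, and $m(t)-m(t-r)\to2r$.

Define
\[
 \overline U(z)=\limsup_{t\to\infty}\ \sup_{\beta\le B,\ \theta}u^\beta\bigl(t,(m(t)+\log a_\beta(\theta)+z)\theta\bigr),
\]
and define $\underline U$ with $\liminf$ and $\inf$. By the gradient bound, both functions are Lipschitz, and
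\[
 \underline U(Z)-o(1)\le u\le\overline U(Z)+o(1)
\]
uniformly for bounded $Z$. Insert these inequalities into \eqref{eq:duhamel} and use \eqref{eq:kernel} and \eqref{eq:planar}. Letting $t\to\infty$ and then $S\to\infty$ gives the two inequalities required in Lemma~\ref{lem:slide}. By \eqref{eq:edge}, both $\e^z\overline U$ and $\e^z\underline U$ equal $z+O(1)$ at $+\infty$. Hence $u-U_*(Z)\to0$ uniformly for bounded $Z$.

Lemma~\ref{lem:env} controls large positive $Z$. The convergence just proved also applies to $\underline w$, which is radially nonincreasing. Thus $u\ge\underline w$ is close to $1$ for large negative $Z$. This proves \eqref{eq:wave}.

We record one more consequence. For $|x|\le3t/2$ and large $t$, the function $V=1-\underline w$ satisfies $V_t\le\Delta V-\delta V$. Compare it with $C\exp(c\sqrt{1+|x|^2}-3ct/2)$, where $c>0$ is small. This gives
\begin{equation}\label{eq:interior}
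 1-u(t,x)\le C\e^{-ct/2}\qquad(|x|\le t).
\end{equation}

\section{The rate and the regularity bootstrap}\label{sec:rate}
Fix a radial homogeneous solution $w$ with datum as in \eqref{eq:data}, and let $a_w$ be its constant amplitude. By dominated convergence in \eqref{eq:amp}, $a_w$ tends to zero when the datum is multiplied by a vanishing factor. We may thus assume that
\[
 \sigma(\theta)=\sigma_\beta(\theta):=\tfrac12\log\bigl(a_\beta(\theta)/a_w\bigr)\in[1,C].
\]
Set $\chi(z)=\min\{1,\e^{-z/2}\}$ and
\[
 w_\theta(t,x)=w(t+\sigma(\theta),x),\qquad W(t,x)=w_{\hat x}(t,x),\qquad
 \err(t)=\sup_{x\ne0}\frac{|u-W|(t,x)}{\chi(|x|-m(t))}.
\]
Each $w_\theta$ is a radial solution of the interface equations. Its datum has Gaussian decay and it obeys Lemma~\ref{lem:env}. Therefore \eqref{eq:mass}--\eqref{eq:amp-image} and \eqref{eq:reflect} apply to it. By \eqref{eq:amp} and \eqref{eq:loc}, its amplitude is $\e^{2\sigma(\theta)}a_w=a_\beta(\theta)$. Moreover $\err\le C$, and \eqref{eq:wave} applied to $w$ shows that $W-U_*(Z)\to0$ uniformly.

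Interior Schauder estimates for $w$ and $w_t$ give
\[
 |w_t|+|w_{tt}|+|\nabla w_t|\le CU_*(|x|-m(t))\qquad(t\ge1).
\]
Hence $\mathcal G(s,\rho,\sigma)=g(w(s+\sigma,\rho))$, with $\rho=|y|$, satisfies
\begin{equation}\label{eq:Gbounds}
 |\mathcal G|+|\mathcal G_\sigma|+|\mathcal G_{\sigma\sigma}|+|\mathcal G_{\sigma\rho}|\le C\varrho.
\end{equation}
Also $|g(u)-g(W)|\le C(u+W)|u-W|\le C\err(s)\varrho$. If $a_\beta$ is bounded in $\mathcal C^\kappa$ with $0\le\kappa\le2$, Taylor's formula now gives
\begin{equation}\label{eq:taylor}
 g(u)=g(w_\theta)+\mathcal G_\sigma(s,|y|,\sigma(\theta))\,p_\theta\cdot\hat y+O\bigl(\varrho\,(\err(s)+|\hat y-\theta|^\kappa)\bigr).
\end{equation}
Here $p_\theta=\nabla\sigma(\theta)\perp\theta$ if $\kappa>1$, and $p_\theta=0$ otherwise.

Let $\mathrm H(\alpha)$ be the statement
\[
 a_\beta\text{ is bounded in }\mathcal C^\alpha\qquad\text{and}\qquad\err(t)\le C\br t^{-\alpha/2}.
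\]
We know $\mathrm H(0)$. We prove that $\mathrm H(\alpha)$ implies $\mathrm H(\kappa)$ for
\[
 (\alpha,\kappa)=(0,\tfrac34),\qquad(\tfrac34,\tfrac32),\qquad(\tfrac32,2).
\]
Fix one of these pairs and assume $\mathrm H(\alpha)$. By \eqref{eq:taylor}, $g(u)$ has order $\alpha$ at every direction. Proposition~\ref{prop:gain} then bounds $a_\beta$ in $\mathcal C^\kappa$. It remains to improve the bound on $\err$.

\subsection{The error at the leading edge}
Fix $\theta_N\ge0$, and let $\mu_\theta$ be the source measure of $w_\theta$. Let $\nu$ be the even part of $\mathcal I(\mu-\mu_\theta)$ with respect to $y_\perp\mapsto-y_\perp$.

\begin{lemma}[The symmetrized source]\label{lem:sym}
We have $\nu\prec\err(s)+\br s^{-\kappa/2}$.
\end{lemma}
\begin{proof}
The atom at $s=0$ is covered by \eqref{eq:shift}. Since $\mu_\theta$ is radial, the density of $-\mathcal I(\mu-\mu_\theta)$ for $s>0$ is
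\[
 \bigl[g(u)-g(w_\theta)\bigr]+(1-\mathcal S)g(u)^\flat.
\]
In the bracket, the linear term of \eqref{eq:taylor} is odd in $y_\perp$ and disappears. The remainder has the required bound by Lemma~\ref{lem:loc}.

By \eqref{eq:shift}, we may replace $g(u)^\flat$ by $g(W)^\flat$. On its support, $|\hat y_N|\le|\hat y-\theta|$. If $\kappa<1$, then $|g(W)^\flat|\le C\varrho|\hat y_N|^\kappa\prec\br s^{-\kappa/2}$, and \eqref{eq:shift} concludes the proof.

If $\kappa>1$, let $H=\min\{1,|y|\}\,g(W)^\flat$. This function vanishes on $\Sigma$ and is Lipschitz on $\R^N$. Since $\sigma$ is Lipschitz and $\partial_N|y|=\hat y_N$, \eqref{eq:Gbounds} gives
\[
 |\partial_NH|+|H-g(W)^\flat|\le C\varrho\Bigl(\hat y_N^2+\frac1{1+|y|}\Bigr)\mathbf 1_{y_N<0}\prec\br s^{-1}.
\]
Integration by parts against the law of $A$ shows that $(1-\mathcal S)H=-\frac\beta2\mathcal S\partial_NH$. Apply \eqref{eq:shift} once more.
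\end{proof}

\begin{lemma}[Leading-edge error]\label{lem:edge-error}
For large $t$, all directions $\theta$ and all $z\ge0$,
\[
 \e^z|u-W|\bigl(t,(m(t)+z)\theta\bigr)\le C_1\sup_{[t/2,t]}\err+C(1+z)^5t^{-\kappa/2}.
\]
\end{lemma}
\begin{proof}
For $z\ge m(t)$ this follows from Lemma~\ref{lem:env}. For $z<m(t)$, subtract the identities \eqref{eq:reflect} for $u$ and $w_\theta$. The kernel is even in $y_\perp$, so the source may be replaced by $\nu$. The term at $x_-$ is at most $\err(t)$. Times $s>t/2$ are covered by \eqref{eq:recent} and Lemma~\ref{lem:sym}.

For $s\le t/2$ we use $\nu\prec\br s^{-\alpha/2}$. The solutions $u$ and $w_\theta$ have the same amplitude in the direction $\theta$, so \eqref{eq:amp-image} gives
\begin{equation}\label{eq:vanish1}
 \int\e^\zeta\dd\nu=\int\zeta\e^\zeta\dd\nu=0.
\end{equation}
For the first two pairs $(\alpha,\kappa)$, the result now follows from \eqref{eq:early}, since $\kappa<1+\alpha$.

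Let $(\alpha,\kappa)=(3/2,2)$. Use the second expansion in \eqref{eq:Kexp}, and extend the integral of its polynomial part to all $s$. By \eqref{eq:bvarpi} and \eqref{eq:moments}, the two errors are $O((1+z)^5t^{-5/4}\log^5t)$. Expand in powers of $\lambda=k\log t$ and use \eqref{eq:vanish1}. What remains is
\[
 \frac{c_Nz}t\int\zeta\Bigl(ks-\frac{\zeta^2+|y_\perp|^2}4\Bigr)\e^\zeta\dd\nu
 +\frac{c_Nz\lambda}t\int\Bigl(ks-\frac{3\zeta^2+|y_\perp|^2}4\Bigr)\e^\zeta\dd\nu.
\]
Both integrals are bounded by \eqref{eq:moments}. It suffices to show that the second vanishes.

Let $\mathcal D=3(\theta\cdot\nabla_\xi)^2+\Delta_{\xi_\perp}$. Since $4k=6+2(N-1)$, the second integrand is $-\frac14\mathcal DE_\xi$ at $\xi=\theta$. By \eqref{eq:h} and \eqref{eq:mass}, the function $\xi\mapsto\int E_\xi\dd\mathcal I(\mu-\mu_\theta)$ vanishes on $\{|\xi|<1,\ \xi_N\ge0\}$. On this set the integrals of all $\xi$-derivatives converge absolutely and locally uniformly, so they vanish too. At $\xi=(1-\delta)\theta$ the function $\mathcal DE_\xi$ is even in $y_\perp$. Hence $\int\mathcal DE_\xi\dd\nu=0$ for small $\delta>0$.

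At this $\xi$ we have $E_\xi=\e^\zeta\e^{-\delta\zeta-\delta^2s}$. Moreover $-\zeta\le\Lambda+k\log\br s$ and $\delta k\log\br s-\delta^2s/2\le C$. Thus
\[
 |\mathcal DE_\xi|\le C\bigl(s+(\zeta+2\delta s)^2+|y_\perp|^2\bigr)E_\xi\le C\br s\Lambda^2\e^{\delta\Lambda}\e^\zeta.
\]
Since $\nu\prec\br s^{-3/4}$, dominated convergence allows us to let $\delta\downarrow0$.
\end{proof}

\subsection{The error at and behind the front}
Under \eqref{ass:K}, $f'$ may exceed $1$. We handle this with a strict supersolution of the equation linearized at the wave, a device that goes back to Fife and McLeod~\cite{FM}.

\begin{lemma}[A linearized barrier]\label{lem:Psi}
There is $\Psi\in C^2(\R)$, constant near $-\infty$, such that $\Psi\asymp U_*$, $|\Psi'|+|\Psi''|\le C\Psi$, and
\[
 -\Psi''-2\Psi'-f'(U_*)\Psi\ge c\min\{1,\e^{-5z/4}\}.
\]
\end{lemma}
\begin{proof}
Denote the operator by $\mathcal L$. Choose a positive continuous $F$, equal to $-f'(U_*)$ near $-\infty$ and to $\e^{-5z/4}$ near $+\infty$. Let $\psi$ solve $\mathcal L\psi=F$ with $\psi=1$ near $-\infty$. Then $Y=\e^z\psi$ solves $Y''=g'(U_*)Y-\e^zF$. The functions $zg'(U_*)$ and $\e^zF$ are integrable at $+\infty$, so $Y'$ is bounded there by Gronwall's inequality. Hence $|\psi|+|\psi'|+|\psi''|\le CU_*$.

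Since $\mathcal LU_*'=0$, the function $\psi-C_0U_*'$ has all the required bounds for large $C_0$. To make it constant near $-\infty$, cut off the term $C_0U_*'$ far to the left. There $F\ge c$, while $U_*'$ and $U_*''$ are arbitrarily small.
\end{proof}

\begin{proposition}[Closing the bootstrap]\label{prop:close}
We have $\err(t)\le C\br t^{-\kappa/2}$.
\end{proposition}
\begin{proof}
For $0<\epsilon\le1/4$, put $\Psi_\epsilon=\Psi+\epsilon\chi$ and
\[
 \err_\epsilon(t)=\sup_{x\ne0}\frac{|u-W|(t,x)}{\Psi_\epsilon(Z(t,x))}.
\]
This is a bounded function of $t$, and $\err\le C_2\err_\epsilon$ with $C_2$ independent of $\epsilon$. We estimate the quotient in three regions.

Since $\Psi(Z)\ge cZ\e^{-Z}$ for large $Z$, Lemma~\ref{lem:edge-error} provides $Z_1$, independent of $\epsilon$, such that
\begin{equation}\label{eq:zone1}
 \frac{|u-W|}{\Psi_\epsilon(Z)}\le\frac14\sup_{[t/2,t]}\err_\epsilon+C_\epsilon t^{-\kappa/2}\qquad\text{where }Z\ge Z_1.
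\end{equation}

Next, $\Psi-\mathcal R(\tilde f'(U_*)\Psi)=\mathcal R\mathcal L\Psi$ has a positive lower bound on $(-\infty,Z_1]$. We can therefore fix $\epsilon$ so small that
\[
 \mathcal R\bigl(\tilde f'(U_*)\Psi_\epsilon\bigr)\le(1-3\epsilon)\Psi_\epsilon\qquad\text{on }(-\infty,Z_1].
\]
Let $|x|\ge t$ and $Z(t,x)\le Z_1$, and put $\theta=\hat x$. Subtract the formulas \eqref{eq:duhamel} for $u$ and $w_\theta$. The shift $\sigma$ is H\"older continuous with exponent $\kappa/2\le1$, so
\[
 |W-w_\theta|(s,y)\le C\bigl(|y-x|/t\bigr)^{\kappa/2}.
\]
Both $u$ and $W$ converge uniformly to $U_*(Z)$, so
\[
 |\tilde f(u)-\tilde f(W)|\le\bigl(\tilde f'(U_*(Z))+o(1)\bigr)\err_\epsilon\Psi_\epsilon(Z).
\]
With \eqref{eq:planar} and \eqref{eq:kernel}, these bounds give
\[
 |u-W|(t,x)\le\Bigl[\mathcal R\bigl(\tilde f'(U_*)\Psi_\epsilon\bigr)(Z)+C\e^{-KS}+o(1)\Bigr]\sup_{[t-S,t]}\err_\epsilon+C_St^{-\kappa/2}.
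\]
The function $\Psi_\epsilon$ has a positive lower bound on $(-\infty,Z_1]$. For a large fixed $S$ and all large $t$, we conclude that in this region
\begin{equation}\label{eq:zone2}
 \frac{|u-W|}{\Psi_\epsilon(Z)}\le(1-2\epsilon)\sup_{[t-S,t]}\err_\epsilon+Ct^{-\kappa/2}.
\end{equation}

Finally, for $|x|\le t$ the quotient is exponentially small, by \eqref{eq:interior} for $u$ and for $w$.

Let $X(t)=\sup_{s\le t}\br s^{\kappa/2}\err_\epsilon(s)$. Since $2^{\kappa/2}\le2$, estimates \eqref{eq:zone1} and \eqref{eq:zone2} give $t^{\kappa/2}\err_\epsilon(t)\le(1-\epsilon)X(t)+C$ for large $t$. Hence $X$ is bounded.
\end{proof}

After the three steps, $\mathrm H(2)$ holds. In particular,
\begin{equation}\label{eq:radial-rate}
 \sup_{x\ne0}\bigl|u^\beta(t,x)-w(t+\sigma_\beta(\hat x),x)\bigr|\le C/t.
\end{equation}
Since $\sigma_0-\tau_\beta=\sigma_\beta$, applying this also to $u^0$ proves \eqref{eq:rate}.

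By $\mathrm H(2)$ and \eqref{eq:taylor}, $g(u)$ has order $2$. Proposition~\ref{prop:gain} then gives the regularity stated in Theorem~\ref{thm:reg}. Along a meridian, parity yields
\[
 a(\varphi)=a^\ev_\beta+a'(0)\Bigl(\varphi-\frac\beta2\varphi|\varphi|\Bigr)+o(\varphi^2),
\]
which proves \eqref{eq:jump}.

\section{Arrival times and optimality}\label{sec:sharp}
\subsection{First arrival times}
The bound on $w_{tt}$ and \eqref{eq:wave} imply that $w_t(t,m(t)+\log a_w+z)\to-2U_*'(z)$ locally uniformly. Thus, for every $Z_0$ there is $c>0$ such that
\begin{equation}\label{eq:wt}
 w_t(t,x)\ge c\qquad\text{for large $t$ and }\bigl||x|-m(t)\bigr|\le Z_0.
\end{equation}
Write $T^\beta=T^\beta_\upsilon(R,\theta)$. By Lemma~\ref{lem:env}, $T^\beta\to\infty$ as $R\to\infty$. By \eqref{eq:wave}, $T^\beta$ is finite and $R-m(T^\beta)=O(1)$. Estimate \eqref{eq:radial-rate} gives
\[
 w(T^\beta+\sigma_\beta(\theta),R\theta)=\upsilon+O(1/R)=w(T^0+\sigma_0(\theta),R\theta)+O(1/R).
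\]
Inequality \eqref{eq:wt} holds between these two times. They therefore differ by $O(1/R)$, which is \eqref{eq:arrival}.

\subsection{The slope at the equator}
Assume donor data. In $\Omega_+$, the difference $D(t,y)=u(t,\bar y)-u(t,y)$ solves
\[
 D_t=\Delta D+(1-c_g)D,\qquad|c_g|\le C\bigl(u(t,y)+u(t,\bar y)\bigr),\qquad D=\tfrac\beta2\partial_ND\ \text{ on }\Sigma.
\]
Its datum is nonnegative and nonzero, so $D>0$ in $\Omega_+$ for $t>0$.

Take $\theta=(\eta,0)$. At $\varphi=0$, the derivative of $\dot h^\od$ along the meridian is
\[
 \bigl(y_N+\tfrac\beta2\sgn y_N\bigr)(1+\zeta)\e^\zeta.
\]
By the proof of Proposition~\ref{prop:gain}, the time integral defining $a_\beta^\od$ converges in $C^1$. Hence \eqref{eq:balance} gives
\begin{equation}\label{eq:slope}
 a'(0)=-c_N\lim_{t\to\infty}\int_{\Omega_+}\Bigl(y_N+\frac\beta2\Bigr)(1+\zeta)\e^\zeta D\dd y.
\end{equation}

On $\{\zeta<0\}$, in the notation of the proof of Lemma~\ref{lem:loc}, we have $z_+\le\delta+k\log t$. It follows that $z_-+\delta\ge(\Lambda-1)/(2k)-\frac12\log t$, and so
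\[
 \e^\zeta D\le Ct^{-k}(1+z_+)\e^{-z_--\delta}\le Ct^{1/2-k}\Lambda\e^{-\Lambda/(2k)}.
\]
Since $|y_N|\le|y_\perp|$, this region contributes $O(t^{-1/2}\log t)$ to \eqref{eq:slope}.

The function $(y_N+\beta/2)\zeta_+\e^\zeta$ satisfies the same boundary condition as $D$, and $\partial_t+\Delta+1$ maps it to a nonnegative measure. On its support, $|c_g|\le Ct^{-3/2}$. As in Lemma~\ref{lem:pos}, its integral against $D$ stays above a positive constant. Therefore $a'(0)<0$, and Theorem~\ref{thm:reg} is proved.

\subsection{The rate is attained}
Fix $\beta>0$ and donor data. Consider the points with $|y'-m(t)\eta|\le1$ and $Y\le y_N\le Y+1$, where $Y\ge1$ is fixed. By \eqref{eq:radial-rate}, \eqref{eq:wt} and $a'(0)<0$, they satisfy $D(t,y)\ge(cY-C)/t$ for large $t$. The constants $c$ and $C$ do not depend on $Y$. Choose $Y$ with $cY-C\ge1$.

For $\beta>0$, the Robin heat kernel is positive up to the boundary, and $c_g$ is bounded. Hence $D(t+1,m(t)\eta,0)\ge c_\beta/t$. On the other hand, $u^0(t-\tau_\beta(\hat x),x)$ is continuous across $\Sigma$. One of the two traces of $u^\beta$ thus differs from it by at least half the jump. This completes the proof of Theorem~\ref{thm:phase}.

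\section{Strong resistance: uniform absorption balances}\label{sec:strong}
From now on we assume donor data, take $\beta$ large, and write $L=\log\beta$. Constants are independent of $\beta$ and of the direction. We continue to use Lemmas~\ref{lem:env} and \ref{lem:loc} and the exact identities, but not \eqref{eq:shift}. By \eqref{eq:cross} and \eqref{eq:gauss}, for every unit vector $\theta$ and $t\ge1$,
\begin{equation}\label{eq:small}
 \e^\zeta u\le\frac{C\sqrt s}\beta\,\mathcal N_\theta\ \text{ in }\Omega_+,\qquad
 \int_0^t\!\!\int_{\Omega_+}(1+|\zeta|)\e^\zeta u\dd y\dd s\le\frac{Ct^2}\beta.
\end{equation}

\subsection{The donor side}
\begin{lemma}[Stability of the closed problem]\label{lem:donor}
There is $c>0$ such that, for every $\theta\in\Sph^{N-1}$,
\[
 \int_0^\infty\!\!\int_{\Omega_-}(1+|\zeta|)\e^\zeta\,|g(P)-g(u)|\dd y\dd s\le C\beta^{-c}.
\]
\end{lemma}
\begin{proof}
Since $P$ is even, comparison gives $V=P-u\ge0$. In $\Omega_-$ we have $V_t=\Delta V+c_fV$, where $c_f$ is a difference quotient of $f$. On $\Sigma$, $\partial_NV=(u_--u_+)/\beta\le P/\beta$. Comparison first gives
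\begin{equation}\label{eq:short}
 V\le C\beta^{-1}\e^{Ct-\sqrt{1+|x|^2}}(1+\e^{x_N}).
\end{equation}

Now let $Z=|x|-m(t)-\log a_\Neu(\hat x)$. This function is even in $x_N$. It is $C^2$ in $x\ne0$, by Theorem~\ref{thm:reg} for $\beta=0$. Fix a small $\delta>0$, and choose $t_0$ such that $|P-U_*(Z)|\le\delta$ for $t\ge t_0$. For $t\ge t_0$, as long as $V\le\delta$,
\[
 |c_f-f'(U_*(Z))|\,\Psi(Z)\le C\min\{\delta,U_*(Z)\}\,U_*(Z)\le C\delta^{1/2}\min\{1,\e^{-5Z/4}\}.
\]
For small $\delta$, this is absorbed by the margin in Lemma~\ref{lem:Psi}. Where $\Psi'(Z)\ne0$ we have $|x|\ge t$, after increasing $t_0$. Hence $(\partial_t-\Delta-c_f)\Psi(Z)\ge-C\Psi(Z)/t$.

It follows that, for a large constant $C_0$,
\[
 \overline V=C_0\beta^{-1/2}t^{C_0}\Psi(Z)\bigl(1+\beta^{-1/2}\e^{x_N}\bigr)
\]
is a supersolution in $\Omega_-$ for $t_0\le t\le\beta^{1/2}$, as long as $V\le\delta$. Indeed, the last factor creates relative errors $O(\beta^{-1/2})=O(1/t)$. On $\Sigma$ we have $\partial_N\overline V=C_0\beta^{-1}t^{C_0}\Psi(Z)\ge P/\beta$. By \eqref{eq:short}, $V\le\overline V$ at time $t_0$ when $\beta$ is large.

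Put $t_\beta=\beta^{1/(4C_0)}$. For $t\le t_\beta$ we have $\overline V\le C\beta^{-1/4}\Psi(Z)<\delta/2$. By comparison and continuity in time, $V\le\overline V$ on all of $[t_0,t_\beta]$. Together with \eqref{eq:short}, this gives $|g(P)-g(u)|\le CPV\le C\beta^{-1/4}\varrho$ on $[0,t_\beta]$. By Lemma~\ref{lem:loc}, these times contribute $O(\beta^{-1/4})$, and later times contribute $O(t_\beta^{-1/2}L)$.
\end{proof}

Let $\mu_P$ be the source measure of $P$, and put
\[
 \Phi_i(\theta)=\int_{y_N<0}\zeta^i\e^\zeta\dd\mu_P,\qquad i=0,1.
\]
Green's formula and the Neumann condition give
\[
 \frac{\mathrm d}{\mathrm dt}\int_{\Omega_-}\e^\zeta P=-\theta_N\int_\Sigma\e^\zeta P-\int_{\Omega_-}\e^\zeta g(P).
\]
Integrate in time and use \eqref{eq:loc}. Together with \eqref{eq:amp} and the evenness of $P$, this shows that, for $\theta_N\ge0$,
\begin{equation}\label{eq:Phi}
 \Phi_0(\theta)=\theta_NI_N(\theta),\qquad a_\Neu(\theta)=c_N\bigl(\Phi_1(\theta)+\Phi_1(\bar\theta)\bigr).
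\end{equation}
By \eqref{eq:J} with $\alpha=0$ and $j=0,1$, we have, with $\delta=|\theta-\omega|$,
\begin{equation}\label{eq:Phimod}
 |\Phi_i(\theta)-\Phi_i(\omega)|\le C\int_0^\infty\frac{\log(2+s)}{\br s^{3/2}}\min\{1,\delta\br s^{1/2}\}\dd s\le C\delta\log^2\frac4\delta.
\end{equation}

\subsection{Late absorption}
Let $\theta_N\ge0$. Write $h=h_\theta$ and $\TT=\TT(\theta)$, so that $\TT\ge1/\beta$. Put
\[
 M(t)=\int h\,u(t,y)\dd y,\qquad\ell(t)=L+(N+4)\log(L+t).
\]
By \eqref{eq:balance} and \eqref{eq:mass}, $M(t)=\int_t^\infty\!\int hg(u)$. Since $u_0$ is supported in $\Omega_-$, \eqref{eq:h} gives $M(t)\le M(0)\le C\TT$.

\begin{lemma}[Late absorption]\label{lem:late}
For $s\ge0$ and $t\ge1$,
\begin{gather}
 \int_{\zeta\le-\ell(s)}|\zeta|hu\dd y+\int_{|\zeta|\ge\ell(s)}|\zeta|hg(u)\dd y\le C\TT(L+s)^{-3},\label{eq:deep}\\
 M(t)\le C\TT\ell(t)t^{-1/4},\qquad\int_t^\infty\!\!\int\bigl(\ell(s)+|\zeta|\bigr)hg(u)\dd y\dd s\le C\TT\ell(t)^2t^{-1/4}.\label{eq:late}
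\end{gather}
\end{lemma}
\begin{proof}
Where $\zeta\le-\ell$, use $|\zeta|h\le2\ell\e^{-\ell}$, $g(u)\le u$ and $\int u\dd y\le C\br s^N$. Where $\zeta\ge\ell$, use $\zeta g(u)\le C\zeta\e^{-\zeta}u\le C\ell\e^{-\ell}u$ and $M\le C\TT$. Since $\e^{-\ell(s)}\le\TT(L+s)^{-N-4}$, this proves \eqref{eq:deep}.

By \eqref{eq:balance}, \eqref{eq:hbounds} and \eqref{eq:deep},
\[
 \int\dot h\,u(t)\le C\TT+\int_0^t\!\!\int(1+\zeta_-)hg(u)\le C\TT+(1+\ell(t))M(0)\le C\TT\ell(t).
\]
Also $\int\zeta_-hu(t)\le C\TT\ell(t)$ by \eqref{eq:deep}. Hence $\int|\zeta|hu(t)\le C\TT\ell(t)$.

On the other hand, \eqref{eq:h}, \eqref{eq:gauss} and \eqref{eq:cross} give
\[
 hu\le2\TT\mathcal N_\theta\ \text{ in }\Omega_-,\qquad
 hu\le2\,\E\bigl[\e^{-\theta_NA}\mathcal N_\theta(t,y+Ae_N)\bigr]\ \text{ in }\Omega_+.
\]
The integral of $\mathcal N_\theta(t,\cdot)$ over any slab of width $H$ is at most $CHt^{-1/2}$, and $\E\,\e^{-\theta_NA}=\TT$. Splitting at $|\zeta|=H$, we get
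\[
 M(t)\le C\TT\bigl(Ht^{-1/2}+\ell(t)/H\bigr).
\]
Take $H=t^{1/4}$. By \eqref{eq:deep}, the double integral in \eqref{eq:late} is at most
\[
 C\TT t^{-2}+2\sum_{j\ge0}\ell(2^{j+1}t)M(2^jt),
\]
which has the stated bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
Let $\mathfrak m=\int_0^\infty\!\int_{\Omega_+}hg(u)$. By \eqref{eq:mass}, \eqref{eq:h} and Lemma~\ref{lem:donor},
\begin{equation}\label{eq:m}
 \mathfrak m=\TT\int_{y_N<0}\e^\zeta\dd\mu=\TT\bigl(\Phi_0(\theta)+O(\beta^{-c})\bigr).
\end{equation}
We claim that this mass is absorbed near $\zeta=-L$, in the sense that
\begin{equation}\label{eq:depth}
 \int_0^\infty\!\!\int_{\Omega_+}|\zeta+L|\,hg(u)\dd y\dd s\le C\mathfrak m\log L+C\TT/L.
\end{equation}
Put $t_1=L^{12}$. Times $s\ge t_1$ contribute $O(\TT/L)$ by \eqref{eq:late}. For $s\le t_1$, the region $\zeta\le-\ell(t_1)$ contributes $O(\TT/L^2)$ by \eqref{eq:deep}. In the region $\zeta+L\ge20\log L$, \eqref{eq:small} gives
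\[
 (\zeta+L)g(u)\le C\sqrt{t_1}\,(\zeta+L)\e^{-(\zeta+L)}u\le CL^{-13}u.
\]
This region contributes at most $CL^{-13}t_1M(0)\le C\TT/L$. In the remaining region, $|\zeta+L|\le C\log L$. This proves \eqref{eq:depth}.

Now split \eqref{eq:amp} between the two sides. In $\Omega_-$, use \eqref{eq:hdot} and Lemma~\ref{lem:donor}. In $\Omega_+$, use \eqref{eq:hbounds}, \eqref{eq:depth} and \eqref{eq:m}. The result is
\[
 a_\beta(\theta)=c_N\TT\Bigl[\Phi_1(\theta)+\bigl(L+O(\log L)\bigr)\Phi_0(\theta)+O(1/L)\Bigr].
\]
By \eqref{eq:Phi} and \eqref{eq:Phimod},
\[
 c_N\Phi_1(\theta)=\tfrac12a_\Neu(\theta)+O\bigl(\theta_N\log^2(2/\theta_N)\bigr).
\]
If $\theta_N\le L^{-2}$, this error is $O(1/L)$. Otherwise it is $O(\Phi_0\log L)$, because \eqref{eq:IN} implies $I_N\ge c\log(2/\theta_N)$. As $a_\Neu\ge c>0$, we conclude that
\begin{equation}\label{eq:n}
 a_\beta=\TT\,n_\beta\Bigl(1+O\Bigl(\frac{\log L}L\Bigr)\Bigr),\qquad n_\beta=\tfrac12a_\Neu+c_NL\Phi_0.
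\end{equation}
This is \eqref{eq:law}.

For the donor hemisphere, \eqref{eq:split} gives
\[
 a_\beta(\theta)+a_\beta(\bar\theta)=c_N\int(\dot E_\theta+\dot E_{\bar\theta})\dd\mu.
\]
By Lemma~\ref{lem:donor} and \eqref{eq:Phi}, the donor side contributes $a_\Neu(\theta)+O(\beta^{-c})$. The receiving side contributes $O(\beta^{-c})$, by \eqref{eq:small} for $s\le\beta^{1/4}$ and by Lemma~\ref{lem:loc} afterwards. This completes the proof.

\section{Large resistance at finite distance}\label{sec:finite}
For bounded $\beta$, Theorem~\ref{thm:finite} follows from Theorem~\ref{thm:phase}, since $\mathcal F(\infty)=1$. Arguing by subsequences, it therefore suffices to treat the limit
\begin{equation}\label{eq:regime}
 \beta\to\infty,\qquad t/L^{80}\to\infty.
\end{equation}
In this section, $o(1)$ refers to \eqref{eq:regime} and is uniform in $\theta\in\overline{\Sph_+}$. The regime is unchanged if $t$ is replaced by a comparable time. We write
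\[
 \ell=\ell(t)=o(t^{1/80}),\qquad v=\sqrt t\,(\theta_N+2/\beta),\qquad\mathcal A=\mathcal A_\beta(t,\theta).
\]
Direct integration against the law of $A$ gives
\begin{equation}\label{eq:Tt}
 \begin{gathered}
 \TT_t:=\E\,\e^{-\theta_NA-A^2/(4t)}=\TT\mathcal F(v)\asymp\frac{\sqrt t}{\beta(1+v)},\\
 0\le1-\mathcal F(v)\le\frac C{(1+v)^2},\qquad
 \E\bigl[(1+\theta_NA)\e^{-\theta_NA-A^2/(8t)}\bigr]\le C\TT_t.
 \end{gathered}
\end{equation}
By \eqref{eq:n}, $\mathcal A=\TT_tn_\beta(\theta)(1+o(1))$. In particular, $\TT_t\ge c/\beta$ and $c\TT_t\le\mathcal A\le C$.

The derivatives of $\log\TT_t$ in $\theta_N$ and in $t$ are $O(\sqrt t)$ and $O(1/t)$. By \eqref{eq:Phimod},
\[
 |\log n_\beta(\theta)-\log n_\beta(\omega)|\le CL|\theta-\omega|^{1/2}\le C\sqrt t\,|\theta-\omega|+o(1).
\]
Hence, for $t/2\le s\le t$ and $\omega\in\overline{\Sph_+}$,
\begin{equation}\label{eq:slow}
 \bigl|\log\mathcal A_\beta(s,\omega)-\log\mathcal A_\beta(t,\theta)\bigr|\le C\Bigl(\frac{t-s}t+\sqrt t\,|\omega-\theta|\Bigr)+o(1).
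\end{equation}

\subsection{Reflection at the delayed front}
We use \eqref{eq:reflect} with $\lambda=k\log t-\log\mathcal A$. Thus $|\lambda|\le C\ell$, $\e^\lambda=t^k/\mathcal A$, and $x_\pm=(m(t)+\log\mathcal A\pm z)\theta$. Let $Q$ be the even extension of $u_+$. Then
\[
 \mathcal I\mu=-g(Q)\dd y\dd s-\mathcal S\mu^\flat.
\]
The operator $\mathcal S$ moves a source point $y$ to $y-Ae_N$. This multiplies $\e^\zeta$ by $\e^{-\theta_NA}$ and replaces $b$ by $b-\theta_NA$.

\begin{lemma}[The delayed leading edge]\label{lem:delayed}
Uniformly for $0\le z\le7L$,
\[
 \e^zu(t,x_+)-\e^{-z}u(t,x_-)=z+o(1+z)-\int_{t/2}^t\!\int\mathcal K\,\e^bg(Q)\dd y\dd s.
\]
\end{lemma}
\begin{proof}
We show that the remaining parts of $\int t^k\mathcal K\e^\zeta\dd\mathcal I\mu$ add up to $z\mathcal A+o((1+z)\TT_t)$. Put $t_1=t^{1/8}$, so that $\ell^2t_1^{-1/4}\to0$. The numerator in the exponent of \eqref{eq:K} equals
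\[
 |Y|^2+(1-q^2)z^2,\qquad Y=y-(2s-\lambda-qz)\theta.
\]

\emph{Step 1: times $s\le t_1$.}
For $|y|>3t_1$ we have $\Lambda\ge t_1$. This region contributes $O(z\ell\e^{-ct_1})=o(z\TT_t)$, both to the integral and to its approximation below. For $|y|\le3t_1$ we have $|Y|+z\le Ct_1$. Formula \eqref{eq:K} then gives, for every $a\ge0$,
\[
 t^k\mathcal K(y-ae_N)=c_Nz(b-\theta_Na)\Bigl[\e^{-a^2/(4t)}+O\bigl(t_1t^{-1/2}\e^{-a^2/(8t)}\bigr)\Bigr].
\]
For $i=0,1$, put
\[
 \Gamma_i=\int_0^{t_1}\!\!\int b^i\e^\zeta g(Q)\dd y\dd s,\qquad X_i=-\int_{s\le t_1}b^i\e^\zeta\dd\mu^\flat.
\]
Put also $\mathsf J=\E[\theta_NA\e^{-\theta_NA}]$ and $\mathsf J_t=\E[\theta_NA\e^{-\theta_NA-A^2/(4t)}]$. By \eqref{eq:small} for $\theta$ and $\bar\theta$, and by Lemma~\ref{lem:loc},
\begin{equation}\label{eq:Gamma}
 \int_0^{t_1}\!\!\int(1+|b|)\e^\zeta g(Q)\le\frac{C\ell t^{1/4}}\beta,\qquad
 \int(1+|b|)\e^\zeta\dd|\mu^\flat|\le C\ell.
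\end{equation}
In view of \eqref{eq:Tt}, times $s\le t_1$ therefore contribute
\[
 c_Nz\bigl(-\Gamma_1+\TT_tX_1-\mathsf J_tX_0\bigr)+O(z\ell t^{-1/8}\TT_t).
\]

The exact balances \eqref{eq:balance} and \eqref{eq:amp-image}, with the tail bound \eqref{eq:late}, give
\[
 -\Gamma_0+\TT X_0=M(t_1)=o(\TT),\qquad-\Gamma_1+\TT X_1-\mathsf JX_0=c_N^{-1}a_\beta(\theta)+o(\TT).
\]
Multiplying the second identity by $\mathcal F=\mathcal F(v)$, we obtain
\[
 -\Gamma_1+\TT_tX_1-\mathsf J_tX_0=c_N^{-1}\mathcal A+o(\TT_t)-(1-\mathcal F)\Gamma_1+(\mathcal F\mathsf J-\mathsf J_t)X_0.
\]
By \eqref{eq:Tt} and \eqref{eq:Gamma}, $(1-\mathcal F)|\Gamma_1|\le C\ell t^{-1/4}\TT_t$. Since $1/(\beta\TT)=v/(2\sqrt t)$, the first balance gives $X_0=o(1+v)$. Finally,
\[
 |\mathcal F\mathsf J-\mathsf J_t|\le C\TT_t/(1+v).
\]
For $v\le1$ this follows from $\mathsf J\le\TT$ and \eqref{eq:Tt}. For $v\ge1$ use also $0\le\mathsf J-\mathsf J_t\le\E[\theta_NA^3\e^{-\theta_NA}]/(4t)\le C\TT/v^2$. Thus Step~1 contributes $z\mathcal A+o(z\TT_t)$.

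\emph{Step 2: times $t_1<s\le t/2$.}
For $y\in\Omega_-$ we have $Y_N\le C\ell$, so that $|Y-ae_N|^2\ge a^2/2-C\ell^2$. By \eqref{eq:K},
\[
 t^k|\mathcal K(y-ae_N)|\le Cz(|b|+\theta_Na)\e^{-a^2/(8t)}.
\]
By \eqref{eq:Tt} and Lemma~\ref{lem:loc}, the source $\mathcal S\mu^\flat$ contributes $O(z\TT_t\ell t_1^{-1/2})$.

For the source $g(Q)$, use $t^k|\mathcal K|\le Cz(\ell+|\zeta|)$. The region $|y|>3t$ contributes $O(z\e^{-ct})$. Let $\theta^*$ lie on the meridian of $\theta$, with $\theta_N^*=\max\{\theta_N,t^{-1/2}\}$. Then $\TT(\theta^*)\le C\TT_t$. For $y\in\Omega_+$ with $|y|\le3t$,
\[
 \zeta_\theta(\bar y)\le\zeta_\theta(y)\le\zeta_{\theta^*}(y)+3,\qquad\e^{\zeta_{\theta^*}}\le h_{\theta^*}.
\]
The function $\zeta\mapsto(\ell+|\zeta|)\e^\zeta$ is increasing, and $\ell\asymp\ell(t_1)$. Hence \eqref{eq:late} in the direction $\theta^*$ bounds this contribution by $Cz\TT_t\ell^2t_1^{-1/4}=o(z\TT_t)$.

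\emph{Step 3: the source $\mathcal S\mu^\flat$ for $t/2<s<t$.}
Put $b_0=\zeta+k\log t$, so that $|b|\le|b_0|+CL$. If $y^*=y+Ae_N\in\Omega_-$, Lemma~\ref{lem:loc} gives
\[
 \Lambda(y^*)\ge ct\theta_N^2,\qquad\Lambda(y^*)\ge|b_0(y)+\theta_NA|-C.
\]
The event $y^*\in\Omega_-$ requires $y_N<0$ and has probability at most $2|y_N|/\beta$. For $y_N<0$ we have $|y_N|\le|y_\perp|+(\theta\cdot y)_-\le|y_\perp|+|b_0|$. Using $\e^{\zeta(y)}=\e^{-\theta_NA}\e^{\zeta(y^*)}$, we find
\[
 t^k\e^\zeta|\mathcal S\mu^\flat|\le C\e^{-ct\theta_N^2-|b_0|/8}\min\Bigl\{1,\frac{|y_\perp|+|b_0|}\beta\Bigr\}.
\]
Also $|\mathcal K|\le CG_r^{N-1}(y_\perp)\min\{r^{-1/2},z|b|r^{-3/2}\}$. After integration in $y$, the contribution is at most
\[
 C\e^{-ct\theta_N^2}\int_0^\infty\min\Bigl\{\frac1{r^{1/2}},\frac{zL}{r^{3/2}}\Bigr\}\min\Bigl\{1,\frac{1+\sqrt r}\beta\Bigr\}\dd r
 \le C(1+z)\frac{L^2}\beta\,\e^{-ct\theta_N^2}.
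\]
By \eqref{eq:Tt}, $\beta^{-1}\e^{-ct\theta_N^2}\le C\TT_t(t^{-1/2}+\beta^{-1})$. The contribution is therefore $o((1+z)\TT_t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
For $x\in\overline{\Omega_+}$, now put $Z(t,x)=|x|-m(t)-\log\mathcal A_\beta(t,\hat x)$. In the integral of Lemma~\ref{lem:delayed}, the part $b>0$ is nonnegative. By \eqref{eq:green} and $g\le1$, the part $b<0$ has absolute value at most $\int_{-\infty}^0|b|\e^b\dd b=1$. Hence $u_+\le C(1+Z)\e^{-Z}$ for $0\le Z\le7L$. For $Z\ge7L$ we have $|x|-m(t)\ge6Z/7-C$, and Lemma~\ref{lem:env} applies. Thus
\begin{equation}\label{eq:delayed-upper}
 u_+\le C\e^{-3Z/4}.
\end{equation}
This bound also holds at all times $s\in[t/2,t]$.

If $s\in[t/2,t]$ and $b>0$, then $|y|\ge t/2$. Let $y^+=(y',|y_N|)$. Its direction is at least as close to $\theta$ as $\hat y$. By \eqref{eq:slow},
\[
 Z(s,y^+)\ge b+\tfrac t4|\hat y-\theta|^2-C\sqrt t\,|\hat y-\theta|-C\ge b-C.
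\]
So $\e^bg(Q)\le C\e^{-b/2}$ by \eqref{eq:delayed-upper}. By \eqref{eq:green}, the part $b>0$ of the integral is also bounded independently of $z$. We conclude that
\[
 |\e^zu(t,x_+)-z|\le C+o(1+z)\qquad(0\le z\le7L).
\]

Define $\overline U$ and $\underline U$ as in Section~\ref{sec:conv}, using $u(t,x_+)$, directions in $\overline{\Sph_+}$, and the limit \eqref{eq:regime}. They are Lipschitz, and both are asymptotic to $z\e^{-z}$ at $+\infty$. By \eqref{eq:semigroup} and \eqref{eq:cross}, for bounded $F$,
\[
 \mathcal P_rF=G_r*(F+F^\flat)+O\bigl(\|F\|_\infty\sqrt r/\beta\bigr)\qquad\text{on }\overline{\Omega_+}.
\]
Thus, up to $o(1)$, formula \eqref{eq:duhamel} involves only $Q$ and the free heat kernel. By \eqref{eq:slow}, $\log\mathcal A_\beta$ varies by $o(1)$ over bounded space--time distances near the front. The argument of Section~\ref{sec:conv} therefore gives $\overline U\le\mathcal R\tilde f(\overline U)$ and $\underline U\ge\mathcal R\tilde f(\underline U)$. Lemma~\ref{lem:slide} and \eqref{eq:delayed-upper} prove \eqref{eq:finite-wave} throughout the regime \eqref{eq:regime}.

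Finally, let $\beta\to\infty$ with $L\le R^{1/100}$. Lemma~\ref{lem:env} excludes an arrival before time $R/3$, and all later times belong to the regime \eqref{eq:regime}. The function $t\mapsto Z(t,R\theta)$ has derivative $-2+O(1/t)$. Hence the first arrival time $T^\beta$ satisfies
\[
 R=m(T^\beta)+\log\mathcal A_\beta(T^\beta,\theta)+U_*^{-1}(\upsilon)+o(1).
\]
In particular $T^\beta\sim R/2$, so $\mathcal A_\beta(T^\beta,\theta)\sim\mathcal A_\beta(R/2,\theta)$. Subtracting the corresponding identity for $u^0$ gives \eqref{eq:finite-arrival}.

\section{Further questions}
Theorem~\ref{thm:finite} needs some upper bound on the resistance, because by \eqref{eq:cross} the receiving density is uniformly small when $\log\beta\ge2t$. We expect the natural range to be $\log\beta\ll\sqrt t$ up to logarithmic factors, but we have not proved this.

Theorem~\ref{thm:reg} settles the regularity across the equator. It does not decide whether the amplitude has three or more derivatives on each closed hemisphere. The ordering of the delays in the resistance, proved for concave reactions in \cite{W}, is not addressed here and remains open under \eqref{ass:K} alone.

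\end{document}
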